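\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{A short proof of local well-posedness for viscous barotropic fluids in critical Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of B. Haspot's local existence and uniqueness theorem for the barotropic Navier--Stokes equations in dimension $N\geq2$. The data are large, an external force is allowed, and density and velocity lie in critical Besov spaces with different Lebesgue exponents. The linearized momentum equation is inverted by a Cauchy integral of constant coefficient solution operators. This one linear result gives existence, the additional regularity of the velocity, and uniqueness, borderline cases included.
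\end{abstract}

\section{Introduction}

The density $\rho$ and the velocity $u$ of a viscous barotropic fluid filling $\R^N$, $N\geq 2$, obey
\begin{equation}\label{NS}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-\A u+\n P(\rho)=\rho f,\\
(\rho,u)_{|t=0}=(\rho_0,u_0).
\end{cases}
\end{equation}
Here $\A=\mu\D+(\lambda+\mu)\n\dv$, with constants $\mu>0$ and $\nu:=\lambda+2\mu>0$. The pressure law $P$ is smooth on $(0,\infty)$, and $f$ is a given force.

Local solvability for smooth data without vacuum goes back to Nash \cite{Nash}. Up to a change of pressure law, (\ref{NS}) is invariant under $(\rho,u)\mapsto(\rho(l^2t,lx),lu(l^2t,lx))$, and spaces with this scaling are called critical. Danchin \cite{D01,D05} solved (\ref{NS}) in critical Besov spaces for nearly constant densities. Large variations of the density were treated in \cite{D07} and by Chen, Miao and Zhang \cite{CMZ}. Haspot \cite{H} then allowed two different Lebesgue exponents, by means of an effective velocity related to Hoff's effective flux \cite{Hoff}.

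The simplest approach we know of is the later Lagrangian one of Danchin \cite{D14} (see also \cite{D15}), on which recent work such as \cite{DLLY} relies. It deals with one Lebesgue exponent and $f=0$. In that setting it gives more than \cite{H}, namely variable viscosities and uniqueness for all $1<p<2N$. It rests on block-by-block $L^p$ energy and commutator estimates for a Lam\'e system with variable coefficients, on Besov estimates for the flow, and on the invariance of Besov spaces under the change of variables. The proof below uses none of these three ingredients.

Put $b=1/\rho=1+a$ and $\Pi=\Pi(a)=P(1/(1+a))-P(1)$. The system becomes
\begin{equation}\label{S}
\begin{cases}
\p_ta+u\cdot\n a=(1+a)\dv u,\\
\p_tu+u\cdot\n u-b(\A u-\n\Pi)=f.
\end{cases}
\end{equation}
We prove the main theorem of \cite{H} in the following form. The exponent $q$ is called $p_1$ there, and the spaces are defined in Section \ref{s2}.

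\begin{theorem}\label{main}
Let $1\leq q\leq p<2N$ and $\frac1q\leq\frac1N+\frac1p$. Suppose that
$$a_0\in B^{N/p}_{p,1},\quad \inf(1+a_0)>0,\quad u_0\in B^{N/q-1}_{q,1},\quad f\in L^1_{loc}(\R^+;B^{N/q-1}_{q,1}).$$
Then for some $T>0$ system (\ref{NS}) has a solution on $[0,T]$ with $\inf(1+a)>0$, $a\in\tC_T(B^{N/p}_{p,1})$ and $u=v+w+W$, where
$$v\in\tC_T(B^{N/q-1}_{q,1})\cap L^1_T(B^{N/q+1}_{q,1}),\qquad w\in\tC_T(B^{N/p+1}_{p,1})\cap\tL^2_T(B^{N/p+2}_{p,1}),$$
$$W=\nu^{-1}\n(\D-1)^{-1}\Pi\in\tC_T(B^{N/p+1}_{p,1}).$$
In particular
\begin{equation}\label{class}
u\in\tC_T(B^{N/q-1}_{q,1}+B^{N/p+1}_{p,1})\cap\tL^1_T(B^{N/q+1}_{q,1}+B^{N/p+1}_{p,1}),
\end{equation}
and the effective velocity $u-W$ belongs to $\tL^1_T(B^{N/q+1}_{q,1}+B^{N/p+2}_{p,1})$.

If moreover $\frac1p+\frac1q\geq\frac2N$, the solution is unique. More precisely, it coincides with any solution $(a',u')$ on $[0,T']$, $T'\leq T$, that has the same data and satisfies
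\begin{equation}\label{uclass}
\inf(1+a')>0,\quad a'\in C([0,T'];B^{N/p}_{p,1}),\quad u'\in C([0,T'];B^{N/p-1}_{p,1})\cap L^1_{T'}(B^{N/p+1}_{p,1}).
\end{equation}
\end{theorem}

\begin{remark}
The further hypothesis $\frac1p+\frac1q>\frac1N$ of \cite{H} follows from $q\leq p<2N$. The class (\ref{uclass}) contains the uniqueness class of \cite{H}. The proof also applies in a periodic box, where the cut-off functions of Section \ref{s5} are not needed.
\end{remark}

\begin{remark}\label{misprint}
As printed in \cite{H}, the theorem has $N/p+2$ in place of the last index $N/p+1$ of (\ref{class}). The proof there bounds that norm for the effective velocity, as we do. For $u$ itself the printed index makes no difference if $q=p$, and is false in general if $q<p$ (see Remark \ref{counter}). It is corrected to (\ref{class}) in the later version \cite{H2}. That version also extends existence to $p\geq2N$, which we do not consider.
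\end{remark}

The main difficulty is that $b$ is not close to a constant. Let $b_*(x)$ be a smooth approximation of $b$, and let $H_z$ be the solution operator of $\p_t-z\A$ for a \emph{complex constant} $z$. Two applications of Cauchy's theorem show that
$$\frac1{2\pi i}\oint\frac{1}{z-b_*(x)}\,H_z\,dz$$
inverts $\p_t-b_*\A$ up to an error of size $\sqrt T$. This is Levi's classical frozen coefficient parametrix, written so that only multiplications and constant coefficient operators appear. We have not seen this formula used for the present purpose. For other approaches to the linear problem, see \cite{D07,D14,OS,Xu}.

The second simplification concerns uniqueness. We estimate the density times the difference of the velocities. This quantity solves an equation in divergence form, so one estimate, with one Lebesgue exponent, covers all cases.

The other ideas are borrowed. Splitting the coefficient into a smooth part and a small part comes from \cite{D07}, and the effective velocity from \cite{H}. Compactness arguments and the loss of one derivative in the uniqueness proof are as in \cite{D01,D05}. The last step of that proof is Yudovich's argument \cite{Y}, which replaces the logarithmic interpolation of \cite{D05,H}.

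Section \ref{s2} collects the facts on Besov spaces that we use. Sections \ref{s3} and \ref{s4} treat the two linear equations, and Section \ref{s5} proves Theorem \ref{main}. The product and transport estimates are classical, but we prove them in an appendix.

\section{Dyadic blocks and Besov spaces}\label{s2}

Let $(\D_j)_{j\geq-1}$ be the nonhomogeneous Littlewood--Paley blocks of \cite[Chapter 2]{BCD}, and let $S_j=\sum_{k<j}\D_k$. We write $g_j=\D_jg$. Since the summation index is always $1$, we omit it:
$$\|g\|_{B^s_m}=\sum_j2^{js}\|g_j\|_{L^m},\qquad\|g\|_{\tL^r_T(B^s_m)}=\sum_j2^{js}\|g_j\|_{L^r(0,T;L^m)}.$$
Thus $\tL^1_T(B^s_m)=L^1_T(B^s_m)$ and $\tL^r_T(B^s_m)\subset L^r_T(B^s_m)$. We set $\tC_T(B^s_m)=\tL^\infty_T(B^s_m)\cap C([0,T];B^s_m)$. An element of $\tL^\infty_T(B^s_m)$ whose blocks are continuous in time lies in this space. From now on $T\leq1$, the constants $C$ are independent of $T$, and
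$$d=N/p>1/2,\qquad \B=B^d_p\subset L^\infty.$$

We use the following standard facts from \cite[Chapter 2]{BCD}.
\begin{itemize}
\item Bernstein's inequalities hold, and give $B^{N/q+s}_q\subset B^{d+s}_p$. Smooth Fourier multipliers of order $k$ map $B^s_m$ to $B^{s-k}_m$. Interpolation in $s$ is H\"older's inequality.
\item Fatou property: bounds in the above norms pass to limits that converge locally in space.
\item Multiplication by $\phi\in C^\infty_c$ is compact from $B^s_m$ to $B^{s'}_m$ if $s'<s$.
\item Let $F$ be smooth on $(-1,\infty)$ with $F(0)=0$. Then $\|F(a)\|_\B\leq C\|a\|_\B$ whenever $a$ takes values in a fixed compact subset of $(-1,\infty)$.
\end{itemize}

The next two lemmas are proved in the appendix. The first is a case of the product laws of \cite{AP}, with an explicit constant.

\begin{lemma}\label{prod}
Let $1\leq\ell,m<\infty$, $\alpha\geq0$ and $\beta\geq\max(0,\frac Nm-\frac N\ell)$. Assume that $\omega:=\min(N,\frac N\ell+\frac Nm)-\alpha-\beta\geq0$. If $0\leq\e\leq1$ and $\omega+\e>0$, then
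$$\|gh\|_{B^{N/m-\alpha-\beta-\e}_m}\leq\frac{C}{\omega+\e}\|g\|_{B^{N/\ell-\alpha}_\ell}\|h\|_{B^{N/m-\beta}_m},\qquad C=C(N).$$
The same holds in the spaces $\tL^r_T$, with H\"older's rule for the time exponents.
\end{lemma}

Fix $\sigma\in(0,1/2)$ with $1+2\sigma<\min(N,2d)$. We need three instances of Lemma \ref{prod}. The first two are
\begin{align}
\|gh\|_{B^s_m}&\leq C\|g\|_\B\|h\|_{B^s_m}\quad\mbox{if } (s,m)=(\tfrac Nq-1,q),\mbox{ or } m=p,\ d-1-\sigma\leq s\leq d,\label{P1}\\
\|gh\|_{B^{d-1-2\sigma}_p}&\leq C\|g\|_{B^{d-\sigma}_p}\|h\|_{B^{d-1-\sigma}_p}.\label{P2}
\end{align}
The hypothesis $\frac1q\leq\frac1N+\frac1p$ is used in (\ref{P1}). The third instance requires $\frac1p+\frac1q\geq\frac2N$:
\begin{equation}\label{P3}
\|gh\|_{B^{d-2-\e}_p}\leq\frac C\e\|g\|_{B^{N/q-\alpha}_q}\|h\|_{B^{d-2+\alpha}_p}\qquad(\alpha\in\{0,1\},\ 0<\e\leq\sigma).
\end{equation}
By (\ref{P1}), Leibniz's rule applies in the class (\ref{uclass}), so (\ref{NS}) and (\ref{S}) are equivalent there.

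\begin{lemma}\label{smooth}
Let $g(x)$ be smooth and bounded together with all its derivatives. For $|s|\leq N+2$,
$$\|gh\|_{\tL^r_T(B^s_m)}\leq C\|g\|_{L^\infty}\|h\|_{\tL^r_T(B^s_m)}+C_g\|h\|_{\tL^r_T(B^{s-1}_m)}.$$
Here $C=C(N)$, and $C_g$ depends only on $N$ and on bounds for finitely many derivatives of $g$.
\end{lemma}

\section{The parabolic system with a variable coefficient}\label{s3}

Let $r\in\{1,2\}$, $|s|\leq N$ and $1\leq m<\infty$. Put $\F=\tL^r_T(B^s_m)$, and let $\E=\E(r,s,m)$ be the Banach space with norm
$$\|v\|_\E=\|v(0)\|_{B^{s+2-2/r}_m}+\|\p_tv\|_\F+\|v\|_{\tL^r_T(B^{s+2}_m)}.$$
Let $\E_0$ be the subspace where $v(0)=0$. Functions may be complex valued in this section. With $\frac1{\hat r}=\frac1r-\frac12$, we have $\E\subset\tC_T(B^{s+2-2/r}_m)$ and
\begin{equation}\label{emb}
\|v\|_{\tL^\infty_T(B^{s+2-2/r}_m)}+\|v\|_{\tL^{\hat r}_T(B^{s+1}_m)}+T^{-1/2}\|v\|_{\tL^r_T(B^{s+1}_m)}\leq C\|v\|_\E.
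\end{equation}
Indeed, the first term is bounded by means of
$$\|v_j(t)\|^r_{L^m}\leq\|v_j(0)\|^r_{L^m}+r\int_0^T\|v_j\|_{L^m}^{r-1}\|\p_tv_j\|_{L^m}\,d\tau.$$
The second follows by interpolation, and the third by H\"older's inequality in time.

We begin with constant coefficients. For $z$ in a compact subset of $\{{\rm Re}\,z>0\}$ and $0\leq t\leq1$,
\begin{equation}\label{heat}
\|e^{tz\A}g_j\|_{L^m}\leq Ce^{-c4^jt}\|g_j\|_{L^m}.
\end{equation}
To see this, note that the symbol of $e^{tz\A}$ is smooth and equals
$$e^{-tz\mu|\xi|^2}\Big({\rm Id}-\frac{\xi\otimes\xi}{|\xi|^2}\Big)+e^{-tz\nu|\xi|^2}\frac{\xi\otimes\xi}{|\xi|^2}.$$
Rescale $\xi$ by $2^j$ and cut off to a fixed annulus, or to a ball if $j=-1$. Each derivative of the resulting symbol is $O(e^{-c4^jt})$, and hence so is the $L^1$ norm of its kernel.

By (\ref{heat}), $e^{t\A}$ maps $B^{s+2-2/r}_m$ to $\E$. By (\ref{heat}) and Young's inequality in time, $\p_t-z\A$ is an isomorphism from $\E_0$ onto $\F$. Its inverse
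$$H_zF(t)=\int_0^te^{(t-\tau)z\A}F(\tau)\,d\tau$$
is bounded uniformly in $T,r,s,m$, and locally uniformly in $z$. Being the inverse of an affine family of isomorphisms, $H_z$ is \emph{holomorphic} in $\{{\rm Re}\,z>0\}$.

\begin{proposition}\label{key}
Let $I\subset(0,\infty)$ be a compact interval, and let $b_*:\R^N\to I$ be smooth with bounded derivatives. There are $C_0$ and $T_*>0$, independent of $r,s,m$, such that for $T\leq T_*$ the operator $L=\p_t-b_*\A$ is an isomorphism from $\E_0$ onto $\F$ with $\|L^{-1}\|\leq C_0$. The constant $C_0$ depends on $I$ but not on $b_*$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a circle in $\{{\rm Re}\,z>0\}$ surrounding $I$, and set $\psi_z=(z-b_*)^{-1}$. Cauchy's theorem gives
\begin{equation}\label{cauchy}
\frac1{2\pi i}\oint_\Gamma\psi_z\,dz=1,\qquad\oint_\Gamma H_z\,dz=0.
\end{equation}
Write $C$ for constants that do not depend on $b_*$, and $C_*$ for those that may. The operator $[\A,\psi_z]$ is of first order with smooth coefficients. So Lemma \ref{smooth} and (\ref{emb}) give, for $z\in\Gamma$,
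\begin{equation}\label{comm}
\|[\A,\psi_z]v\|_\F\leq C_*\sqrt T\|v\|_\E.
\end{equation}

\emph{Surjectivity.} Put $EF=\frac1{2\pi i}\oint_\Gamma\psi_zH_zF\,dz\in\E_0$. Since $\p_tH_zF=F+z\A H_zF$ and $(z-b_*)\psi_z=1$,
$$L(\psi_zH_zF)=\psi_zF+\A H_zF-b_*[\A,\psi_z]H_zF.$$
Integrate over $\Gamma$. By (\ref{cauchy}) and (\ref{comm}), $LE={\rm Id}+R$ with $\|R\|_{\F\to\F}\leq C_*\sqrt T$. For small $T$ we have $\|R\|\leq1/2$, and $v=E({\rm Id}+R)^{-1}F$ solves $Lv=F$. Lemma \ref{smooth} and (\ref{emb}), applied to the formula for $E$ and then to $\p_tv=F+b_*\A v$, yield
$$\|v\|_{\tL^r_T(B^{s+2}_m)}\leq(C+C_*\sqrt T)\|F\|_\F,$$
$$\|\p_tv\|_\F\leq\|F\|_\F+C\|v\|_{\tL^r_T(B^{s+2}_m)}+C_*\sqrt T\|v\|_\E.$$
Hence $\|v\|_\E\leq C_0\|F\|_\F$ for small $T$.

\emph{Injectivity.} If $v\in\E_0$ and $Lv=0$, then $(\p_t-z\A)(\psi_zv)=-\A v-z[\A,\psi_z]v$. Apply $H_z$ and integrate over $\Gamma$. By (\ref{cauchy}),
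$$v=-\frac1{2\pi i}\oint_\Gamma zH_z[\A,\psi_z]v\,dz.$$
By (\ref{comm}), $\|v\|_\E\leq C_*\sqrt T\|v\|_\E$, so $v=0$ for small $T$.
\end{proof}

\begin{corollary}\label{lin}
Keep the notation of Proposition \ref{key}, and let $(r,s,m)$ be one of
$$(1,d-1,p),\qquad(1,N/q-1,q),\qquad(2,d,p).$$
There is $\kappa>0$, depending on $I$ but not on $b_*$, with the following property. Suppose that $T\leq T_*$ and
\begin{equation}\label{small}
\|b-b_*\|_{\tL^\infty_T(\B)}+\|u\|_{\tL^2_T(\B)}\leq\kappa.
\end{equation}
Then for all $F\in\F$ and $v_0\in B^{s+2-2/r}_m$ there is exactly one $v\in\E$ with
$$\cL v:=\p_tv+u\cdot\n v-b\A v=F,\qquad v(0)=v_0.$$
If $v_0=0$, then $\|v\|_\E\leq2C_0\|F\|_\F$.
\end{corollary}

\begin{proof}
By (\ref{P1}) and (\ref{emb}),
$$\|(\cL-L)v\|_\F\leq C\kappa\big(\|v\|_{\tL^r_T(B^{s+2}_m)}+\|v\|_{\tL^{\hat r}_T(B^{s+1}_m)}\big)\leq C\kappa\|v\|_\E.$$
If $C\kappa C_0\leq1/2$, a Neumann series inverts $\cL$ on $\E_0$. For general $v_0$, subtract $e^{t\A}v_0$.
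\end{proof}

\section{The equation for the density}\label{s4}

The following is the usual transport estimate \cite[Chapter 3]{BCD}. A proof is given in the appendix.

\begin{proposition}\label{transp}
Let $u\in L^1_T(B^{d+1}_p)$ and $c\in L^1_T(\B)$. For $s\in\{d-1,d\}$, every solution $\theta\in L^\infty_T(\B)$ of $\p_t\theta+u\cdot\n\theta+c\theta=g$ satisfies
$$\|\theta\|_{\tL^\infty_T(B^s_p)}\leq C\big(\|\theta(0)\|_{B^s_p}+\|g\|_{L^1_T(B^s_p)}\big),$$
where $C$ depends only on $N$, $p$ and bounds for the norms of $u$ and $c$. If $\theta(0)\in\B$ and $g\in L^1_T(\B)$, the solution given by the method of characteristics belongs to $\tC_T(\B)$.
\end{proposition}

Thus, given $u\in L^1_T(B^{d+1}_p)$, the first equation of (\ref{S}) has a unique solution $a\in\tC_T(\B)$ with $a(0)=a_0$. If $X_t$ is the flow of $u$, then
\begin{equation}\label{char}
1+a(t,X_t(x))=(1+a_0(x))\exp\int_0^t\dv u(\tau,X_\tau(x))\,d\tau.
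\end{equation}
So $1+a$ stays in a compact subset of $(0,\infty)$. For smooth $F$ with $F(0)=0$, the function $F(a)\in L^\infty_T(\B)$ solves
\begin{equation}\label{renorm}
\p_tF(a)+u\cdot\n F(a)=(1+a)F'(a)\dv u\in L^1_T(\B).
\end{equation}
Hence $F(a)\in\tC_T(\B)$ as well. This applies in particular to $\rho-1$ and $\Pi$.

\section{Proof of Theorem \ref{main}}\label{s5}

\subsection{Outline}

Since $B^{N/q-1}_q\subset B^{d-1}_p$, we can construct the solution using the exponent $p$ alone. The exponent $q$ enters afterwards, through two linear problems. The decomposition $u=v+w+W$ obtained in this way is then used to prove uniqueness.

\subsection{Existence}

\subsubsection*{A self-map}

Let $K$ be the set of real vector fields $u$ such that
$$[u]_T:=\|u\|_{L^1_T(B^{d+1}_p)}+\|u\|_{\tL^2_T(\B)}\leq\eta,$$
where $\eta\leq1$ and $T$ are to be chosen. For $u\in K$, let $a$ be the solution of the first equation of (\ref{S}) with $a(0)=a_0$. By Section \ref{s4}, $a$ and $\Pi(a)$ are bounded in $L^\infty_T(\B)$, uniformly in $u$, $\eta$ and $T$.

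Put $I=[\frac12\inf(1+a_0),2\sup(1+a_0)]$, and let $\kappa$ be given by Corollary \ref{lin}. For large $M$, the function $b_*=1+S_Ma_0$ takes values in $I$. The difference $\theta=b-b_*$ solves
$$\p_t\theta+u\cdot\n\theta-\theta\dv u=b_*\dv u-u\cdot\n b_*.$$
Proposition \ref{transp} gives
$$\|b-b_*\|_{\tL^\infty_T(\B)}\leq C\|a_0-S_Ma_0\|_\B+C_*\eta,$$
with $C$ independent of $M$. We fix $M$, and then $\eta$, so that (\ref{small}) holds for all $u\in K$.

For $T\leq T_*$, Corollary \ref{lin} defines $\Phi(u)\in\E=\E(1,d-1,p)$ by
\begin{equation}\label{Phi}
\cL\,\Phi(u)=f-b\n\Pi,\qquad\Phi(u)(0)=u_0.
\end{equation}
This field is real, by uniqueness. With $u_L=e^{t\A}u_0$, we have
$$\cL(\Phi(u)-u_L)=f-b\n\Pi-u\cdot\n u_L+a\A u_L.$$
By (\ref{P1}) and Corollary \ref{lin},
$$\|\Phi(u)-u_L\|_\E\leq C\big(\|f\|_{L^1_T(B^{d-1}_p)}+T+[u_L]_T\big).$$
The right-hand side tends to $0$ with $T$, by dominated convergence, and $[\,\cdot\,]_T\leq C\|\cdot\|_\E$ by (\ref{emb}). We fix $T$ so small that $\Phi(K)\subset K$.

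\subsubsection*{A fixed point}

We use the Schauder--Tychonoff theorem: a continuous self-map of a nonempty closed convex subset of a Fr\'echet space has a fixed point if its range is relatively compact.

We also use \cite[Corollary 4]{Simon}. Let $X\subset X'\subset X''$ be Banach spaces, the first embedding being compact. A bounded set in $L^r_T(X)$, $r<\infty$, whose time derivatives are bounded in $L^1_T(X'')$ is relatively compact in $L^r_T(X')$. A bounded set in $L^\infty_T(X)$ whose time derivatives are bounded in $L^2_T(X'')$ is relatively compact in $C([0,T];X')$.

Below, ``locally'' means after multiplication by an arbitrary $\phi\in C^\infty_c(\R^N)$. Let $Z$ be the Fr\'echet space of fields that are locally in $L^2_T(B^{d-\sigma}_p)$. The set $K$ is convex, and it is closed in $Z$ by the Fatou property. Since $\Phi(K)$ is bounded in $\E$, it is locally relatively compact in
\begin{equation}\label{loc}
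L^2_T(B^{d-\sigma}_p)\cap L^1_T(B^{d+1-\sigma}_p).
\end{equation}

It remains to prove continuity. Let $u_n\to u$ in $Z$, with $u_n,u\in K$. The corresponding $a_n$ are bounded in $L^\infty_T(\B)$, and by (\ref{P1}) the $\p_ta_n$ are bounded in $L^2_T(B^{d-1}_p)$. Any subsequence therefore has a further subsequence along which $a_n\to\bar a$ locally in $C([0,T];B^{d-\sigma}_p)$ and $\Phi(u_n)\to\bar u$ locally in (\ref{loc}). By the Fatou property, $\bar a\in L^\infty_T(\B)$ and $\bar u\in K$. Moreover $\Pi(a_n)\to\Pi(\bar a)$ in the same sense as $a_n$, because $\Pi(a_n)-\Pi(\bar a)$ is $a_n-\bar a$ times a factor bounded in $L^\infty_T(\R+\B)$.

The products that occur in the two equations are
$$u_n\cdot\n a_n,\quad a_n\dv u_n,\quad u_n\cdot\n\Phi(u_n),\quad a_n\A\Phi(u_n),\quad a_n\n\Pi(a_n).$$
By (\ref{P2}), each converges locally in $L^1_T(B^{d-1-2\sigma}_p)$ to the corresponding product of the limits. So we may pass to the limit in the time-integrated equations. Proposition \ref{transp} shows that $\bar a$ is the function $a$ associated with $u$. Then $\bar u$ solves (\ref{Phi}). This equation gives $\p_t\bar u\in L^1_T(B^{d-1}_p)$, so $\bar u\in\E$, and $\bar u=\Phi(u)$ by Corollary \ref{lin}.

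Thus $\Phi$ has a fixed point $u$, and $(a,u)$ solves (\ref{S}).

\subsubsection*{Regularity of the velocity}

Since $\Pi\in\tC_T(\B)$, the field $W=\nu^{-1}\n(\D-1)^{-1}\Pi$ belongs to $\tC_T(B^{d+1}_p)$. By (\ref{renorm}) and (\ref{P1}), $\p_t\Pi\in\tL^2_T(B^{d-1}_p)$, so $\p_tW\in\tL^2_T(\B)$. As $W$ is a gradient,
$$\A W=\nu\D W=\n\Pi+\nu W.$$
Consequently
$$\cL(u-W)=f+G,\qquad G:=\nu bW-\p_tW-u\cdot\n W\in\tL^2_T(\B).$$
Corollary \ref{lin} provides $v\in\E(1,N/q-1,q)$ and $w\in\E(2,d,p)$ such that
$$\cL v=f,\quad v(0)=u_0,\qquad\qquad\cL w=G,\quad w(0)=-W(0).$$
Both $v+w$ and $u-W$ lie in $\E(1,d-1,p)$, and they solve the same linear problem. Hence $u=v+w+W$. Together with (\ref{emb}), this proves the existence part of Theorem \ref{main}.

We record one consequence. The field $h:=\p_tu+u\cdot\n u-f=b(\A u-\n\Pi)$ splits as $h=h_1+h_2$, where
\begin{equation}\label{acc}
h_1=b\A v\in L^1_T(B^{N/q-1}_q),\qquad h_2=b(\A w+\nu W)\in L^1_T(\B).
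\end{equation}

\subsection{Uniqueness}

Assume that $\frac1p+\frac1q\geq\frac2N$. Let $(a,u)$ be the solution just constructed, and let $(a',u')$ be as in (\ref{uclass}). Note that $u'\in L^2_{T'}(\B)$ by interpolation. Both solutions are continuous in time, so it suffices to show that if they agree at some time, they agree shortly afterwards. We take that time to be $0$.

Set $\delta\rho=\rho'-\rho$, $\delta u=u'-u$, $\delta P=P(\rho')-P(\rho)$ and
$$U=\rho'\delta u.$$
Since $\rho h=\A u-\n P(\rho)$, we have
$$\rho'(\p_t+u'\cdot\n)u=\A u-\n P(\rho)+\rho'f+\delta\rho\,h+U\cdot\n u.$$
Subtract this from the momentum equation for $u'$, and use the mass equations. We obtain
\begin{align}
&\p_t\delta\rho+u'\cdot\n\delta\rho+\delta\rho\dv u'=-\dv(\rho\,\delta u),\label{drho}\\
&\p_tU-\A(b'U)=-\dv(U\otimes u')-U\cdot\n u-\n\delta P-\delta\rho\,h.\label{dU}
\end{align}

For $0<\e\leq\sigma$, let $Y(t)$ be the norm of $U$ in $\E(1,d-2-\e,p)$ on $[0,t]$. It is finite, because $U\in L^1_{T'}(\B)$ and $\p_tU\in L^1_{T'}(B^{d-1}_p)$. By (\ref{emb}), it controls $U$ in
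$$L^\infty_t(B^{d-2-\e}_p)\cap L^2_t(B^{d-1-\e}_p)\cap L^1_t(B^{d-\e}_p).$$
Constants below may depend on the two solutions, but \emph{not on $\e$}.

Let $b_*=1+S_Ma'(0)$, with $M$ large. We write (\ref{dU}) as $\p_tU-b_*\A U=F_1-F_2$, where
\begin{align*}
F_1&=\A\big((b'-b_*)U\big)+[\A,b_*]U-\dv(U\otimes u')-U\cdot\n(w+W),\\
F_2&=\n\delta P+\delta\rho\,h_2+\delta\rho\,h_1+U\cdot\n v.
\end{align*}
By (\ref{P1}) and Lemma \ref{smooth}, and since $\n(w+W)\in L^\infty_T(\B)$,
$$\|F_1\|_{L^1_t(B^{d-2-\e}_p)}\leq\Big(C\|b'-b_*\|_{L^\infty_t(\B)}+C\|u'\|_{L^2_t(\B)}+C_*\sqrt t\Big)Y(t),$$
where only $C_*$ depends on $M$. Choose $M$, and then $t_1\leq T_*$, so that the factor in front of $Y(t)$ is at most $1/(2C_0)$ for $t\leq t_1$.

Next, $\delta P$ is $\delta\rho$ times a factor bounded in $\R+\B$. We apply (\ref{P1}) to the first two terms of $F_2$ and (\ref{P3}) to the last two:
$$\|F_2\|_{B^{d-2-\e}_p}\leq\frac C\e\,\gamma\,\big(\|\delta\rho\|_{B^{d-1}_p}+\|U\|_{B^{d-2}_p}\big).$$
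Here $\gamma=1+\|h_2\|_\B+\|h_1\|_{B^{N/q-1}_q}+\|v\|_{B^{N/q+1}_q}$, which is integrable in time by (\ref{acc}).

Proposition \ref{transp} applied to (\ref{drho}), interpolation, and (\ref{P1}) applied to $\delta u=b'U$ give
$$\|\delta\rho(t)\|_{B^{d-1}_p}\leq C\|\delta u\|_{L^1_t(\B)}\leq C\|\delta u\|^{1-\e}_{L^1_t(B^{d-\e}_p)}\|\delta u\|^\e_{L^1_t(B^{d+1-\e}_p)}\leq CY(t)^{1-\e}.$$
In the same way,
$$\|U(t)\|_{B^{d-2}_p}\leq\|U(t)\|^{1-\e}_{B^{d-2-\e}_p}\|U(t)\|^\e_{B^{d-1-\e}_p}\leq CY(t)^{1-\e}.$$
Proposition \ref{key} therefore yields
$$Y(t)\leq\frac C\e\int_0^t\gamma\,Y^{1-\e}\,d\tau\qquad(t\leq t_1).$$
Let $\Psi$ be the right-hand side plus a positive constant. Then $(\Psi^\e)'\leq C\gamma$. Integrating, and letting the added constant tend to $0$, we find
$$Y(t)\leq\Big(C\int_0^t\gamma\,d\tau\Big)^{1/\e}.$$
Take $t>0$ such that $C\int_0^t\gamma\,d\tau\leq1/2$. Then $\|U\|_{L^\infty_t(B^{d-3}_p)}\leq CY(t)\leq C2^{-1/\e}$ for every $\e\in(0,\sigma]$. Hence $U=0$ on $[0,t]$, so $\delta u=0$, and $\delta\rho=0$ by (\ref{drho}). This completes the proof of Theorem \ref{main}.\hfill$\Box$

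\begin{remark}\label{counter}
We can now justify Remark \ref{misprint}. Take $N=3$, $q=2$, $p=4$ and $P(\rho)=\rho$, so that uniqueness holds. Let $a_0$ be a small element of $B^{3/4}_{4,1}$ that is not in $W^{1,1}_{loc}$, for instance a small multiple of $\phi(x)\sum_j2^{-7j/8}\cos(2^jx_1)$ with $\phi$ a bump function. Suppose that $u\in L^1_T(B^{5/2}_{2,1}+B^{11/4}_{4,1})$ for some $T>0$. Then $u\in L^1_T(W^{2,1}_{loc})$, and $\n\rho=\A u-\rho h$ is locally integrable by (\ref{acc}). The flow is bi-Lipschitz, so (\ref{char}) gives $a_0\in W^{1,1}_{loc}$, a contradiction.
\end{remark}

\section{Appendix}

We expand products as $gh=\sum_{j,k}g_jh_k$, as in Bony's decomposition. Since all norms are $\ell^1$ sums, it is enough to estimate one pair of blocks at a time. The spectrum of $g_jh_k$ lies in a ball of radius $C2^{\max(j,k)}$, and in an annulus of that size if $|j-k|\geq3$.

\medskip
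\begin{proof}[Proof of Lemma \ref{prod}]
Normalize so that $\|g_j\|_{L^\ell}=2^{j(\alpha-N/\ell)}$ and $\|h_k\|_{L^m}=2^{k(\beta-N/m)}$. By Bernstein's inequality, the same quantities are upper bounds, up to a constant, when $\ell$ or $m$ is replaced by a larger exponent. We must bound the norm of $g_jh_k$ by $C/(\omega+\e)$.

If $j\leq k-3$, then
$$\|g_jh_k\|_{L^m}\leq\|g_j\|_{L^\infty}\|h_k\|_{L^m}\leq C2^{k(\alpha+\beta-N/m)}.$$
If $k\leq j-3$, put $e=\max(\ell,m)$ and $\frac1{e'}=\frac1m-\frac1e$, so that $\beta\geq N/e'$. Then
$$\|g_jh_k\|_{L^m}\leq C2^{j(\alpha-N/e)}2^{k(\beta-N/e')}\leq C2^{j(\alpha+\beta-N/m)}.$$
In both cases the spectrum lies in an annulus, and the bound follows.

If $|j-k|\leq2$, put $\frac1e=\min(1,\frac1\ell+\frac1m)$. H\"older's inequality gives $\|g_jh_k\|_{L^e}\leq C2^{-j\omega}$. Bernstein's inequality from $L^e$ to $L^m$ then gives
$$\sum_i2^{i(N/m-\alpha-\beta-\e)}\|\D_i(g_jh_k)\|_{L^m}\leq C\sum_{-1\leq i\leq j+5}2^{(i-j)\omega-i\e}\leq\frac C{\omega+\e}.$$
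For the spaces $\tL^r_T$, apply H\"older's inequality in time to each pair of blocks.
\end{proof}

\begin{proof}[Proof of Lemma \ref{smooth}]
Write $gh=\sum_k(S_{k-2}g)h_k+\sum_{j\geq k-2}g_jh_k$. In the first sum the spectra lie in annuli and $\|S_{k-2}g\|_{L^\infty}\leq C\|g\|_{L^\infty}$. This gives the first term of the estimate. In the second sum,
$$\|g_jh_k\|_{B^s_m}\leq C2^{j(|s|+1)}\|g_j\|_{L^\infty}\|h_k\|_{L^m},\qquad\|g_j\|_{L^\infty}\leq C_g2^{-j(2|s|+2)}.$$
Summing over $j\geq k-2$ leaves at most $C_g2^{k(s-1)}\|h_k\|_{L^m}$. The same computation holds with time norms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transp}]
We first show that $R_i=[u\cdot\n,\D_i]\theta$ satisfies
$$\sum_i2^{is}\|R_i\|_{L^p}\leq C\|u\|_{B^{d+1}_p}\|\theta\|_{B^s_p}.$$
We may replace $u$ and $\theta$ by blocks $u_j$ and $\theta_k$. If $j\leq k-3$, only the indices $|i-k|\leq4$ contribute. The mean value theorem, applied inside the convolution that defines $\D_i$, gives
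$$\|R_i\|_{L^p}\leq C2^{-i}\|\n u_j\|_{L^\infty}\|\n\theta_k\|_{L^p}\leq C\|u_j\|_{B^{d+1}_p}\|\theta_k\|_{L^p}.$$
If $j\geq k-2$, we estimate the two terms of the commutator separately. By $\B\subset L^\infty$ and (\ref{P1}), the sum is at most
$$C\|u_j\|_\B\|\n\theta_k\|_{B^s_p}\leq C2^{k-j}\|u_j\|_{B^{d+1}_p}\|\theta_k\|_{B^s_p}.$$

Now $\p_t\theta_i+u\cdot\n\theta_i=R_i+\D_i(g-c\theta)$. We integrate along the flow of $u$, whose Jacobian is bounded above and below. Taking $L^p$ norms and summing over $i$, we get
$$\|\theta\|_{\tL^\infty_t(B^s_p)}\leq C\|\theta(0)\|_{B^s_p}+C\int_0^t\Big(\|g\|_{B^s_p}+\big(\|u\|_{B^{d+1}_p}+\|c\|_\B\big)\|\theta\|_{B^s_p}\Big)d\tau.$$
Gronwall's lemma gives the estimate.

For the last assertion, apply $S_n$ to $u$, $c$, $g$ and $\theta(0)$. The corresponding solutions given by characteristics lie in $L^\infty_T(W^{k,p})$ for every $k$, so the estimate bounds them in $\tL^\infty_T(\B)$. They converge pointwise and boundedly to the solution $\theta$ given by characteristics, whence $\theta\in\tL^\infty_T(\B)$. Finally $\p_t\theta\in L^1_T(B^{d-1}_p)$, so the blocks of $\theta$ are continuous in time.
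\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} H. Abidi and M. Paicu, Existence globale pour un fluide inhomog\`ene, Ann. Inst. Fourier 57 (2007), 883--917.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{CMZ} Q. Chen, C. Miao and Z. Zhang, Well-posedness in critical spaces for the compressible Navier--Stokes equations with density dependent viscosities, Rev. Mat. Iberoam. 26 (2010), 915--946.
\bibitem{D01} R. Danchin, Local theory in critical spaces for compressible viscous and heat-conductive gases, Comm. Partial Differential Equations 26 (2001), 1183--1233.
\bibitem{D05} R. Danchin, On the uniqueness in critical spaces for compressible Navier--Stokes equations, NoDEA 12 (2005), 111--128.
\bibitem{D07} R. Danchin, Well-posedness in critical spaces for barotropic viscous fluids with truly not constant density, Comm. Partial Differential Equations 32 (2007), 1373--1397.
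\bibitem{D14} R. Danchin, A Lagrangian approach for the compressible Navier--Stokes equations, Ann. Inst. Fourier 64 (2014), 753--791.
\bibitem{D15} R. Danchin, Fourier analysis methods for the compressible Navier--Stokes equations, arXiv:1507.02637.
\bibitem{DLLY} Q. Dong, M. Li, Y. Li and M. Yang, On the stability of the solutions to compressible Navier--Stokes equations, arXiv:2609.22749.
\bibitem{H} B. Haspot, Well-posedness in critical spaces for barotropic viscous fluids, arXiv preprint, March 2009.
\bibitem{H2} B. Haspot, Well-posedness in critical spaces for the system of Navier--Stokes compressible, arXiv:0904.1354. See also J. Differential Equations 251 (2011), 2262--2295.
\bibitem{Hoff} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995), 215--254.
\bibitem{Nash} J. Nash, Le probl\`eme de Cauchy pour les \'equations diff\'erentielles d'un fluide g\'en\'eral, Bull. Soc. Math. France 90 (1962), 487--497.
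\bibitem{OS} T. Ogawa and S. Shimizu, End-point maximal $L^1$ regularity for a Cauchy problem to parabolic equations, RIMS K\^oky\^uroku 1962.
\bibitem{Simon} J. Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. 146 (1987), 65--96.
\bibitem{Xu} H. Xu, Gaussian bounds of fundamental matrix and maximal $L^1$ regularity for Lam\'e system with rough coefficients, arXiv:2104.12251.
\bibitem{Y} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963), 1032--1066.
\end{thebibliography}

\end{document}
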